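\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact ranks 4 and 6 via auxiliary inert primes]
{Elliptic curves over $\Q(i)$ of exact ranks 4 and 6\\
via auxiliary inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savoie's theorem that two explicit families of
elliptic curves over $\Q(i)$ with $j$-invariant $1728$ contain infinitely
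many curves of rank exactly $4$ and $6$, respectively, that do not come
from $\Q$. As in the original proof, the specializations are supplied by
Kai's theorem on prime values of linear polynomials. We additionally force
bad reduction at $3$ in rank $4$, and at $3,7,11,19$ in rank $6$. This
creates a zero block in the descent matrix, and the sharp rank bound then
holds whatever the residue symbols between the varying primes may be. One
argument covers both ranks, and the descent needs quadratic reciprocity
only over $\Z$.
\end{abstract}
\maketitle

\section{Introduction}

It is not known which integers occur as the Mordell--Weil rank of
infinitely many elliptic curves over a given number field. Families with
many sections give lower bounds for the rank. To obtain an exact value, one
must also control a descent on infinitely many members of the family.

Over an arbitrary number field, rank $0$ was settled by Mazur and Rubin
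\cite{MR10}, rank $1$ by Koymans and Pagano \cite{KP25} and by Zywina
\cite{Zyw25}, and ranks $2$, $3$ and $4$ by Zywina \cite{Zyw26}. Over
$\Q(i)$, Savoie obtained rank $2$ \cite{Sav25}, and then ranks $4$ and $6$
\cite{Sav26}, using curves with $j$-invariant $1728$. The purpose of this
paper is to give a simpler proof of the last result.

Put $K=\Q(i)$. Up to isomorphism, the elliptic curves over $K$ with
$j$-invariant $1728$ are
\[
E_b:\quad y^2=x^3+bx,\qquad b\in K^\times,
\]
and their $K$-isomorphism classes correspond bijectively to the classes of
$b$ modulo $(K^\times)^4$. Following \cite{Sav26}, we say that a curve is
\emph{genuinely defined over $K$} if it is not $K$-isomorphic to the base
change of an elliptic curve over $\Q$.

\begin{thm}[Savoie {\cite[Theorem~1.1]{Sav26}}]\label{thm-main}
Let
\begin{align*}
b_4(T)&=-T(128T-i)((64-48i)T-i),\\
b_6(T)&=(T+1)(3T+1)((-2+2i)T+i)((-6-6i)T+i)(2iT+i)\\
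&\quad\times(-6iT-2-5i)((8+10i)T+2+3i)((24-30i)T+16-11i),
\end{align*}
and let $r\in\{4,6\}$. There is an infinite set of $t\in K$ for which the
$E_{b_r(t)}$ are pairwise nonisomorphic elliptic curves over $K$, each
genuinely defined over $K$ and of rank exactly $r$.
\end{thm}

After homogenization, $b_4$ and $b_6$ are products of $n=4$ and $n=8$
linear forms. Savoie bounds the rank from below by explicit points. For the
upper bound, he makes all the forms prime by Kai's theorem \cite{Kai} and
studies the quadratic residue symbols between these primes. In rank $6$ he
finds a specialization at which all eight forms are prime and evaluates its
$28$ symbols. A computation with the $28$ determinants of pairs of forms,
together with reciprocity in $\Z[i]$, shows that these symbols persist up to
a common sign in a class modulo
$(1+i)^7\cdot3\cdot5\cdot13\cdot17\cdot41$. The kernels of the two resulting
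matrices are then identified with a Reed--Muller code. Rank $4$ is handled
by a different argument.

We choose other specializations, for which these symbols do not matter. We
take
\[
b=p_1\cdots p_k\,\pi_1\cdots\pi_n,
\]
where the $\pi_j$ are varying Gaussian primes and the $p_h\equiv3\pmod4$ are
fixed rational primes. Every rational integer is a square in
$\Z[i]/(p_h)$, and so is $i$. Under a parity condition, the matrix of the
descent therefore has the shape
\[
\begin{pmatrix}0&0&A\\ \nu&A^{T}&L\end{pmatrix}.
\]
The symbols between the $\pi_j$ occur only in $L$. The $k\times n$ matrix
$A$ and the column $\nu$ depend only on the $\pi_j$ modulo
$4p_1\cdots p_k$. If $\nu$ and the columns of $A^T$ are independent, then the
kernel has dimension at most $n-k$ \emph{for every $L$}. This bound is sharp
with one auxiliary prime in rank $4$ and with four in rank $6$. The
congruence $\Nm(b)\equiv5\pmod8$ takes care of $\nu$, and it also shows that
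$E_b$ does not come from $\Q$.

The families and the identities producing their points are Savoie's; we
verify the identities below and assume no result of \cite{Sav26}. Kai's
theorem remains the one deep input. The matrix form of the descent is
standard, and was worked out for these curves by Kling and Savoie
\cite{KS24}. That paper and Wallace \cite{Wal18} already exploit the
simplicity of the local conditions at inert primes. Adding bad primes in
order to shrink a Selmer group is a device from Swinnerton-Dyer's method
\cite{CSS98}, and auxiliary primes also appear in \cite{MR10,KP25,Zyw26}.
(The general theorem of \cite{Zyw26} requires multiplicative fibers, so it
does not apply here.) Our contribution is to use the zero block to remove
$L$ from the argument.

Section~\ref{sec-descent} proves a criterion for a product of linear forms
to yield infinitely many curves of a given rank. We check it for $b_4$ in
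Section~\ref{sec-rank4} and for $b_6$ in Section~\ref{sec-rank6}.

\section{Descent and auxiliary inert primes}\label{sec-descent}

We write $\Nm$ for the norm from $K$ to $\Q$, $v_\pi$ for the valuation at
a Gaussian prime $\pi$, and $[d]$ for the class of $d$ in
$K^\times/(K^\times)^2$. A Gaussian integer is \emph{odd} if it is prime to
$1+i$. Dimensions are taken over $\F_2$, and the \emph{weight} of a vector
is its number of nonzero coordinates.

\subsection{The Kummer map}

We use the following basic fact about descent by $2$-isogeny
\cite[Section~X.4]{Sil09}. The map
\[
\delta_b:E_b(K)\longrightarrow K^\times/(K^\times)^2,\qquad
O\mapsto1,\quad(0,0)\mapsto[b],\quad(x,y)\mapsto[x]\ \ (x\neq0),
\]
is a homomorphism, and its kernel is the image of $E_{-4b}(K)$ under a
$K$-isogeny $E_{-4b}\to E_b$ of degree $2$. The next two lemmas are
standard; compare \cite[Sections~2.1 and~2.2]{Sav26}.

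\begin{lem}\label{lem-rank}
We have $\rk E_b(K)=2\dim\im\delta_b-2$.
\end{lem}

\begin{proof}
The endomorphism ring of $E_b$ is $\Z[i]$, with $[i](x,y)=(-x,iy)$. As
$-4=(1+i)^4$, the curves $E_{-4b}$ and $E_b$ are $K$-isomorphic. Every
endomorphism of degree $2$ is a unit times $1+i$, so
$\ker\delta_b=(1+i)E_b(K)$. Write $E_b(K)\cong\Z[i]^s\oplus F$ with $F$
finite. On $F$, multiplication by $1+i$ has kernel $\{O,(0,0)\}$, and hence
cokernel of order $2$. Thus $\dim\im\delta_b=s+1$, while the rank is $2s$.
\end{proof}

Let $\pi$ be an odd Gaussian prime. For $u\in K$ with $v_\pi(u)=0$, let
$\chi_\pi(u)\in\F_2$ be $0$ if $u$ is a square modulo $\pi$, and $1$
otherwise. When $v_\pi(b)=1$, we define a homomorphism
\[
\phi_\pi:K^\times/(K^\times)^2\longrightarrow\F_2,\qquad
\phi_\pi([d])=\chi_\pi\bigl(d\,b^{-v_\pi(d)}\bigr).
\]

\begin{lem}\label{lem-local}
Let $b\in\Z[i]$ be odd and squarefree. Then $\im\delta_b$ lies in the span
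of $[i]$ and the classes of the primes dividing $b$, and it is killed by
$\phi_\pi$ for every $\pi\mid b$.
\end{lem}

\begin{proof}
Both claims are clear for $[b]$. Let $(x,y)\in E_b(K)$ with $x\neq0$. If
$\pi\nmid b$ and $v_\pi(x)\neq0$, then $2v_\pi(y)=v_\pi(x^3+bx)$ equals
$v_\pi(x)$ or $3v_\pi(x)$. So $v_\pi(x)$ is even for every $\pi\nmid b$,
including $1+i$, and unique factorization gives the first claim. If
$\pi\mid b$, write
\[
y^2=x^3(1+b/x^2)\quad\text{if }v_\pi(x)\leq0,\qquad
y^2=bx(1+x^2/b)\quad\text{if }v_\pi(x)>0.
\]
In each case the factor in parentheses is $1$ modulo $\pi$. Since $\phi_\pi$
kills such factors and kills $[b]$, it kills $[x]$.
\end{proof}

\subsection{The descent matrix at inert primes}

The following facts about residue symbols are all that we need.

\begin{lem}\label{lem-symbols}
Let $p\equiv3\pmod4$ be a rational prime, and let $\pi$ be an odd Gaussian
prime.
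\begin{enumerate}[label=(\roman*)]
\item For $u\in\Z[i]$ prime to $p$, we have $\chi_p(u)=0$ if and only if
$\Nm(u)$ is a square in $\F_p$. In particular, $\chi_p$ vanishes on $i$ and
on all rational integers prime to $p$.
\item If $\pi\nmid p$, then $\chi_\pi(p)=\chi_p(\pi)$.
\item We have $\Nm(\pi)\equiv5\pmod 8$ if $\chi_\pi(i)=1$, and
$\Nm(\pi)\equiv1\pmod8$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Since $u^p\equiv\overline u\pmod p$, we have
$u^{(p^2-1)/2}\equiv\Nm(u)^{(p-1)/2}\pmod p$, and Euler's criterion gives
(i). If $\pi$ is inert, then both sides of (ii) vanish by (i). Otherwise
$\Nm(\pi)$ is a prime $q\equiv1\pmod4$ and $\Z[i]/(\pi)=\F_q$, so by (i) the
assertion is the reciprocity law $(\frac pq)=(\frac qp)$. Finally, $i$ has
order $4$ in the cyclic group $(\Z[i]/(\pi))^\times$ of order $\Nm(\pi)-1$,
which gives (iii).
\end{proof}

We now come to the main step.

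\begin{prop}\label{prop-bound}
Let $b=p_1\cdots p_k\pi_1\cdots\pi_n$ be a product of pairwise nonassociate
odd Gaussian primes, where the $p_h\equiv3\pmod4$ are rational primes.
Suppose that $\Nm(b)\equiv5\pmod8$, and that the rows of the $k\times n$
matrix
\[
A=\bigl(\chi_{p_h}(\pi_j)\bigr)_{h,j}
\]
are linearly independent and have even weight. Then
$\dim\im\delta_b\leq n-k$.
\end{prop}

\begin{proof}
Form the matrix of the functionals
$\phi_{p_1},\dots,\phi_{p_k},\phi_{\pi_1},\dots,\phi_{\pi_n}$ on the
independent classes $[i],[p_1],\dots,[p_k],[\pi_1],\dots,[\pi_n]$. By
Lemma~\ref{lem-local}, its kernel contains $\im\delta_b$.

By Lemma~\ref{lem-symbols}(i), $\phi_{p_h}$ kills $[i]$ and every $[p_{h'}]$
with $h'\neq h$. It also kills $[p_h]$, because
\[
\phi_{p_h}([p_h])=\chi_{p_h}(b/p_h)=\sum_{j=1}^nA_{h,j}=0.
\]
By Lemma~\ref{lem-symbols}(ii),
$\phi_{\pi_j}([p_h])=\phi_{p_h}([\pi_j])=A_{h,j}$. The matrix is therefore
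\[
\begin{pmatrix}0&0&A\\ \nu&A^{T}&L\end{pmatrix},
\qquad \nu_j=\chi_{\pi_j}(i),
\]
for some $n\times n$ matrix $L$. Its kernel consists of the
$(s,\eta,\xi)\in\F_2\times\F_2^k\times\F_2^n$ with
\[
A\xi=0,\qquad s\nu+A^T\eta=L\xi.
\]
Since $\prod_j\Nm(\pi_j)\equiv\Nm(b)\equiv5\pmod8$, the vector $\nu$ has odd
weight by Lemma~\ref{lem-symbols}(iii). The columns of $A^T$ are independent
and have even weight, so they remain independent when $\nu$ is adjoined.
Hence $\xi$ determines $(s,\eta)$. The kernel thus embeds in $\ker A$, which
has dimension $n-k$.
\end{proof}

\subsection{Prime values of linear polynomials}

Set $\Lambda(u)=\log\Nm(\pi)$ if $u$ is a unit times a positive power of a
Gaussian prime $\pi$, and $\Lambda(u)=0$ otherwise. A polynomial in two
variables over $\Z[i]$ has \emph{no fixed prime divisor} if no Gaussian
prime divides all its values on $\Z[i]^2$. We quote the case of two
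variables over $\Q(i)$ of \cite[Theorem~1.1]{Kai}.

\begin{thm}[Kai]\label{thm-kai}
Let $\psi_1,\dots,\psi_n\in\Z[i][X,Y]$ have degree $1$ and pairwise
nonproportional linear parts, and suppose that $\psi_1\cdots\psi_n$ has no
fixed prime divisor. Then there is a constant $C>0$ such that, as
$H\to\infty$,
\[
\sum_{\substack{w\in\Z[i]^2\\ |w_1|,|w_2|\leq H}}\
\prod_{j=1}^n\Lambda(\psi_j(w))=(C+o(1))H^4.
\]
\end{thm}

\begin{lem}\label{lem-primes}
Under these hypotheses, $\psi_1(w),\dots,\psi_n(w)$ are pairwise
nonassociate Gaussian primes for infinitely many $w\in\Z[i]^2$.
\end{lem}

\begin{proof}
In the sum, each $\psi_j(w)$ has absolute value $O(H)$. Only $O(H\log H)$
Gaussian integers of this size are unit multiples of squares or higher
powers, and $\psi_j$ takes any given value at $O(H^2)$ points. Each equation
$\psi_j(w)=\varepsilon\psi_{j'}(w)$, with $j\neq j'$ and $\varepsilon$ a
unit, also holds at $O(H^2)$ points. Every term is $O((\log H)^n)$, so the
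unwanted $w$ contribute $o(H^4)$.
\end{proof}

\subsection{A criterion for exact rank}

Let $B=\ell_1\cdots\ell_n$ be a product of $n\geq2$ pairwise nonproportional
linear forms in $\Z[i][X,Y]$. If $p\equiv3\pmod4$ is a rational prime and
$z\in\Z[i]^2$ satisfies $v_p(B(z))=1$, we define the \emph{residue vector}
\[
\rho_p(z)=\bigl(\chi_p(u_1),\dots,\chi_p(u_n)\bigr)\in\F_2^n,
\qquad u_j=\ell_j(z)/p^{v_p(\ell_j(z))}.
\]
We call $I\subseteq\{1,\dots,n\}$ a \emph{square support} if
\begin{equation}\label{eq-square}
c^4\prod_{j\in I}\ell_j+\prod_{j\notin I}\ell_j=R^2
\qquad\text{for some }c\in K^\times,\ R\in K[X,Y].
\end{equation}
Such identities are a rescaled form of the square-split factorizations of
\cite{Sav26}.

\begin{prop}\label{prop-criterion}
Suppose that $n=k+m+1$ and that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The form $B$ has no fixed prime divisor.
\item There is $z_2\in\Z[i]^2$ with $\Nm(B(z_2))\equiv5\pmod8$.
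\item There are a set $S$ of $k$ rational primes $p\equiv3\pmod4$ and points
$z_p\in\Z[i]^2$ with $v_p(B(z_p))=1$, such that the vectors $\rho_p(z_p)$,
$p\in S$, are linearly independent and have even weight.
\item There are $m$ square supports whose characteristic vectors, together
with $(1,\dots,1)$, are linearly independent in $\F_2^n$.
\end{enumerate}
Then there is an infinite set of $z\in\Z[i]^2$ for which $B(z)$ is odd and
squarefree and the curves $E_{B(z)}$ are pairwise nonisomorphic over $K$,
genuinely defined over $K$, and of rank exactly $2m$.
\end{prop}

\begin{proof}
Put $q=4\prod_{p\in S}p^2$. Choose $z_0\in\Z[i]^2$ congruent to $z_2$ modulo
$4$ and to $z_p$ modulo $p^2$ for each $p\in S$. Let $z\equiv z_0\pmod q$.
The norm of a Gaussian integer modulo $8$ depends only on its class modulo
$4$, so $\Nm(B(z))\equiv5\pmod8$. For $p\in S$ we have
$v_p(\ell_j(z))=v_p(\ell_j(z_p))$ for all $j$, and $\rho_p(z)=\rho_p(z_p)$.

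Let $g_j$ be the product of the primes in $S$ that divide $\ell_j(z_0)$. The
polynomials
\[
\psi_j(w)=\ell_j(z_0+qw)/g_j
\]
have coefficients in $\Z[i]$ and pairwise nonproportional linear parts. By
the previous paragraph, all their values are prime to $q$. Modulo a prime
not dividing $q$, the point $z_0+qw$ runs through all residue classes. Hence
$\psi_1\cdots\psi_n$ has no fixed prime divisor, by (i).
Lemma~\ref{lem-primes} now gives infinitely many $z=z_0+qw$ for which
\[
b=B(z)=\Bigl(\prod_{p\in S}p\Bigr)\pi_1\cdots\pi_n,\qquad \pi_j=\psi_j(w),
\]
is a product of pairwise nonassociate odd Gaussian primes. Fix such a $z$.

For $p\in S$, the element $\ell_j(z)/p^{v_p(\ell_j(z))}$ is $\pi_j$ times a
rational integer prime to $p$. So $(\chi_p(\pi_j))_j=\rho_p(z_p)$ by
Lemma~\ref{lem-symbols}(i), and Proposition~\ref{prop-bound} gives
\[
\dim\im\delta_b\leq n-k=m+1.
\]
Conversely, if $I$ satisfies \eqref{eq-square} and
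$e=\prod_{j\in I}\ell_j(z)$, then $(c^2e,\,ceR(z))$ is a point of $E_b(K)$
with image $[e]$ under $\delta_b$. The valuations of $e$ at
$\pi_1,\dots,\pi_n$ form the characteristic vector of $I$, and those of $b$
form $(1,\dots,1)$. Thus $\dim\im\delta_b\geq m+1$ by (iv), and the rank is
$2m$ by Lemma~\ref{lem-rank}.

If $E_b$ came from $\Q$, it would be $K$-isomorphic to $E_a$ for some
$a\in\Q^\times$. Then $b\in a(K^\times)^4$ and $\Nm(b)$ would be a square,
which is impossible as $\Nm(b)\equiv5\pmod8$.

Finally, two squarefree Gaussian integers whose ratio is a fourth power in
$K$ are equal. Each $b$ arises from finitely many $z$, since $\ell_1(z)$ and
$\ell_2(z)$ divide $b$ and determine $z$. We therefore obtain infinitely
many isomorphism classes, and we keep one $z$ for each.
\end{proof}

\begin{rem}
The finer conclusions of \cite[Sections~3 and~4]{Sav26} also hold for these
curves. The proof of Lemma~\ref{lem-local} works with points over each
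completion, so Proposition~\ref{prop-bound} bounds the $[1+i]$-Selmer group.
This group then equals $\im\delta_b$. The Tate--Shafarevich group thus has no
$(1+i)$-torsion, and its $2$-primary part vanishes. Moreover, $E_b$ has
reduction of type III at each $\pi\mid b$, so the order of
$2E_b(K)_{\mathrm{tors}}$ is a power of the residue characteristic of $\pi$.
If $k\geq1$, two different characteristics occur, and hence
$E_b(K)_{\mathrm{tors}}=E_b(K)[2]\cong\Z/2\Z$.
\end{rem}

\section{Rank 4}\label{sec-rank4}

The pairwise nonproportional forms
\[
\ell_1=X,\qquad \ell_2=Y,\qquad \ell_3=128iX+Y,\qquad \ell_4=(48+64i)X+Y
\]
have product $B_4(X,Y)=Y^4b_4(X/Y)$. Expanding both sides verifies Savoie's
identities
\begin{align*}
16\ell_1\ell_2+\ell_3\ell_4&=\bigl((32+96i)X+Y\bigr)^2,\\
16\ell_1\ell_3+\ell_2\ell_4&=\bigl((32+32i)X+Y\bigr)^2.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm-main} for $r=4$]
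We check the conditions of Proposition~\ref{prop-criterion} with $k=1$ and
$m=2$.

(i) The value $B_4(1,1)$ is odd. Modulo an odd prime, $B_4(X,1)$ is a
nonzero polynomial of degree at most $3$ over a field with at least $5$
elements, so it takes a nonzero value.

(ii) For $z_2=(2+i,1)$ we have $B_4(z_2)\equiv2+i\pmod4$, and
$\Nm(2+i)=5$.

(iii) Take $S=\{3\}$ and $z_3=(3+3i,1+i)$. Then $\ell_1(z_3)/3$,
$\ell_2(z_3)$, $\ell_3(z_3)$ and $\ell_4(z_3)$ are all $1+i$ modulo $3$.
Since $\Nm(1+i)=2$ is not a square in $\F_3$, we get
$\rho_3(z_3)=(1,1,1,1)$.

(iv) The sets $\{1,2\}$ and $\{1,3\}$ are square supports, and the vectors
$(1,1,0,0)$, $(1,0,1,0)$, $(1,1,1,1)$ are independent.

Each point $z=(X,Y)$ given by the proposition has $Y\neq0$, and
$E_{B_4(z)}\cong E_{b_4(t)}$ over $K$ for $t=X/Y$.
\end{proof}

\section{Rank 6}\label{sec-rank6}

We substitute $T=(Y-X)/(2X-Y)$, which moves the roots $-1$ and $-1/2$ of
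$b_6$ to the coordinate axes. After multiplication by $2X-Y$, a factor
$aT+a'$ becomes $(2a'-a)X+(a-a')Y$. The factors of $b_6$, in the order of
Theorem~\ref{thm-main}, give the following forms
$\ell_j=\alpha_jX+\beta_jY$.
\[
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\ \hline
\alpha_j&1&-1&2&6+8i&0&-4-4i&-4-4i&8+8i\\
\beta_j&0&2&-2+i&-6-7i&i&2-i&6+7i&8-19i\\ \hline
\Nm(\alpha_j)&1&1&4&100&0&32&32&128\\
\Nm(\beta_j)&0&4&5&85&1&5&85&425
\end{array}
\]
The ratios $\Nm(\alpha_j):\Nm(\beta_j)$ are distinct, so the forms are
pairwise nonproportional. Their product is
\[
B_6(X,Y)=(2X-Y)^8\,b_6\Bigl(\frac{Y-X}{2X-Y}\Bigr).
\]
In these coordinates, Savoie's three identities read
\begin{align*}
16\,\ell_1\ell_2\ell_3\ell_4+\ell_5\ell_6\ell_7\ell_8
&=\bigl((-8+16i)X^2+(8-24i)XY+(19+8i)Y^2\bigr)^2,\\
(2-i)^4\ell_2\ell_4\ell_5\ell_7+\ell_1\ell_3\ell_6\ell_8
&=\bigl((8-8i)X^2+(-48+54i)XY+(43-49i)Y^2\bigr)^2,\\
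\ell_1\ell_4\ell_5\ell_6+\ell_2\ell_3\ell_7\ell_8
&=\bigl((8+8i)X^2-(14+28i)XY+(11+27i)Y^2\bigr)^2.
\end{align*}
They are checked by adding the following coefficients in pairs.
{\footnotesize
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{r|ccccc}
&X^4&X^3Y&X^2Y^2&XY^3&Y^4\\ \hline
16\,\ell_1\ell_2\ell_3\ell_4&-192-256i&896+896i&-1328-896i&608+256i&0\\
\ell_5\ell_6\ell_7\ell_8&0&-256-256i&256+992i&80-1040i&297+304i\\ \hline
(2-i)^4\ell_2\ell_4\ell_5\ell_7&0&200+1400i&-818-6376i&1112+9259i&-552-4214i\\
\ell_1\ell_3\ell_6\ell_8&-128i&-104+232i&110-280i&52+89i&0\\ \hline
\ell_1\ell_4\ell_5\ell_6&0&56+8i&-62+16i&8-19i&0\\
\ell_2\ell_3\ell_7\ell_8&128i&168-680i&-782+1376i&1196-1353i&-608+594i
\end{array}
\]
}

\begin{proof}[Proof of Theorem~\ref{thm-main} for $r=6$]
We check the conditions of Proposition~\ref{prop-criterion} with $k=4$ and
$m=3$.

(i) A fixed prime divisor would divide $B_6(1,1)=b_6(0)=-377=-13\cdot29$.
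The polynomial $B_6(X,1)$ has degree $7$ and leading coefficient prime to
$377$, so it cannot vanish on a whole residue field with $13$ or $29$
elements.

(ii) At $z_2=(1,i)$, the eight forms have norms
$1,5,5,173,1,13,125,985$. Five of these are $5$ modulo $8$ and the others
are $1$, so their product is $5$ modulo $8$.

(iii) Take $S=\{3,7,11,19\}$ and the points $z_p$ below. One coordinate of
$z_p$ is divisible by $p$, so the norms modulo $p$ can be read from the rows
$\Nm(\alpha_j)$ and $\Nm(\beta_j)$ above. The only value divisible by $p$ is
$\ell_5(z_p)$ for $p=3$, and $\ell_1(z_p)$ otherwise, and it is divisible
exactly once. With $u_j$ as in the definition of $\rho_p$,
Lemma~\ref{lem-symbols}(i) gives
\[
\begin{array}{c|c|c|c}
p&z_p&\Nm(u_1),\dots,\Nm(u_8)\bmod p&\rho_p(z_p)\\ \hline
3&(1,\ 3(1+i))&1,1,1,1,2,2,2,2&(0,0,0,0,1,1,1,1)\\
7&(7(2+i),\ 1)&5,4,5,1,1,5,1,5&(1,0,1,0,0,1,0,1)\\
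11&(11(1+i),\ 1)&2,4,5,8,1,5,8,7&(1,0,0,1,0,0,1,1)\\
19&(19(1+i),\ 1+i)&2,8,10,18,2,10,18,14&(1,1,1,1,1,1,1,1)
\end{array}
\]
All four vectors have even weight. In a linear relation among them,
coordinate $2$ excludes the last vector, and coordinates $5,3,4$ then
exclude the other three.

(iv) The sets $\{1,2,3,4\}$, $\{2,4,5,7\}$ and $\{1,4,5,6\}$ are square
supports. None contains $8$, and the indices $3,7,6$ lie only in the first,
second and third set, respectively. This gives the required independence.

For each point $z=(X,Y)$ given by the proposition, $\ell_5(z)=iY$ is odd, so
$2X-Y\neq0$. Hence $E_{B_6(z)}\cong E_{b_6(t)}$ over $K$ for
$t=(Y-X)/(2X-Y)$.
\end{proof}

\end{document}
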